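\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathsf{F}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\av}{\mathsf{av}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dpdp}{\textsc{Directed Planar Disjoint Paths}}

\title{Directed Planar Disjoint Paths, Treewidth, and Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \dpdp{} consists of a planar digraph and $k$ ordered pairs of terminals, which are to be joined by vertex-disjoint directed paths. For undirected planar graphs, W{\l}odarczyk and Zehavi [FOCS'23] gave a kernel of size polynomial in $k$ and the treewidth $\tw$, and asked whether digraphs admit one too. We show that they do not, unless coNP $\subseteq$ NP/poly. Our reduction turns an arbitrary Boolean formula on $n$ variables, however long, into an instance with $\Oh(n)$ pairs and pathwidth $\Oh(n^2)$. The problem is therefore hard for every level of the WK/MK-hierarchy of kernelization. It also follows that, among minor-closed classes, the directed problem has a polynomial kernel for $k+\tw$ only when treewidth is bounded.

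The same construction shows that \dpdp{} is W[SAT]-hard when parameterized by the number of faces covering the terminals. Finally, we prove without any complexity assumption that preserving all linkages between $k$ vertices on one face of a planar digraph may require $2^{\Omega(k)}$ arcs. In undirected graphs polynomially many edges suffice.
\end{abstract}

\section{Introduction}

In \textsc{Disjoint Paths} we are given a graph with terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$, and we look for vertex-disjoint paths joining each $s_i$ to $t_i$. Robertson and Seymour~\cite{GM13} proved that the undirected problem is fixed-parameter tractable (FPT) in $k$. The best published dependence on $k$ is now doubly exponential~\cite{CGKTW}, and it is $2^{\Oh(k^2)}$ on planar graphs~\cite{LMPSZ,COO}.

On digraphs the problem is NP-hard already for $k=2$~\cite{FHW}, but planarity restores tractability. Schrijver~\cite{Sch} solved \dpdp{} in time $n^{\Oh(k)}$, and Cygan, Marx, Pilipczuk, and Pilipczuk~\cite{CMPP} showed that it is FPT. In these respects planar digraphs behave like planar graphs. We show that for preprocessing they behave very differently.

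\paragraph{1.1. Our focus: Kernels for planar digraphs.}
A \emph{polynomial kernel} is a polynomial-time reduction from a parameterized problem to itself whose output has size polynomial in the parameter. If the output may be an instance of another problem, we speak of a \emph{polynomial compression}.

W{\l}odarczyk and Zehavi~\cite{WZ} proved that the undirected planar problem is unlikely to have a polynomial kernel for the parameter $k$, and that it does have one for $k+\tw$. Thus large treewidth is the only obstacle to preprocessing it. Cho, Oh, and Wiederrecht~\cite{COW} recently extended this kernel to graphs of bounded genus. Whether it extends to planar digraphs is one of the questions posed in~\cite{WZ}. The lower bound from that paper cannot decide it, because its instances have treewidth exponential in a power of $k$.

\paragraph{1.2. No polynomial kernel: Our first main theorem.}
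We answer the question in the negative. Width measures of a digraph refer to its underlying undirected graph, and $\pw\ge\tw$ denotes pathwidth.

\begin{theorem}[\textbf{Main Theorem I}]\label{thm:nokernel}
Unless coNP $\subseteq$ NP/poly, \dpdp{} has no polynomial compression, and hence no polynomial kernel, with respect to $k+\pw$. In particular, it has none with respect to $k+\tw$.
\end{theorem}

We prove more. Hermelin et al.~\cite{HKSWW} introduced the hierarchy
\[
\mathrm{MK}[1]\subseteq \mathrm{WK}[1]\subseteq \mathrm{MK}[2]\subseteq \mathrm{WK}[2]\subseteq\cdots
\]
and conjectured that no WK[1]-hard problem has a polynomial Turing kernel. The class MK[$t$] is defined by satisfiability of formulas with $t$ levels of unbounded fan-in, parameterized by the number of variables. The undirected planar problem with parameter $k$ was shown to be WK[1]-hard in~\cite{WZ}. The directed problem is hard for the whole hierarchy, even with the larger parameter.

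\begin{theorem}\label{thm:formula}
There is a polynomial-time algorithm that turns a Boolean formula on $n$ variables into an instance of \dpdp{} with $k=\Oh(n)$ and $\pw=\Oh(n^2)$ that is solvable if and only if the formula is satisfiable. Consequently, the problem parameterized by $k+\pw$ is MK[$t$]-hard and WK[$t$]-hard for every $t$.
\end{theorem}

For digraphs, this settles the question on every minor-closed class.

\begin{corollary}\label{cor:classes}
Assume coNP $\not\subseteq$ NP/poly, and let $\mathcal G$ be a minor-closed class. On digraphs with underlying graph in $\mathcal G$, \textsc{Disjoint Paths} has a polynomial kernel with respect to $k+\tw$ if and only if $\mathcal G$ has bounded treewidth.
\end{corollary}

\paragraph{1.3. Terminals on few faces: Our second main theorem.}
Schrijver's method remains polynomial for unbounded $k$ when a fixed number $f$ of faces covers all terminals~\cite{Sch}. The exponent grows with $f$. Since the $n^{\Oh(k)}$ algorithm was improved to an FPT one, one might hope for the same with $f$ in place of $k$. We show that this would collapse the entire W-hierarchy.

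\begin{theorem}[\textbf{Main Theorem II}]\label{thm:faces}
\dpdp{} is W[SAT]-hard, and hence W[$t$]-hard for every $t$, when parameterized by the number of faces that cover the terminals in a given embedding.
\end{theorem}

\paragraph{1.4. Implication for linkage-preserving compression.}
The kernel of~\cite{WZ} preserves all linkages between the terminals. Its basic step replaces a graph with $k$ terminals on the outer face by an equivalent graph on $\Oh(k^6)$ vertices. For digraphs this step fails unconditionally.

\begin{theorem}\label{thm:mimic}
For every $q\ge1$ there is a plane digraph $D$ of pathwidth $\Oh(q^2)$, with a set $X$ of $4q$ vertices on its outer face, such that every digraph $X$-linkage-equivalent to $D$, planar or not, has $\Omega(2^q/q)$ arcs.
\end{theorem}

\paragraph{1.5. Earlier ideas, and what remains open.}
For directed paths in the plane, the cut condition says that one word of directions is a subsequence of another. This is due to Ding, Schrijver, and Seymour~\cite{DSS}; see also~\cite{Sey,Sch}. Encoding a witness by the homotopy class of a solution is the guiding idea of the lower bound in~\cite{WZ}. Evaluating a formula by a narrow maze goes back to Barrington, Lu, Miltersen, and Skyum~\cite{BLMS}. What we add is the use of subsequence conditions to test an assignment as often as we like, together with the use of the rotation of the paths around a cylinder as memory. The constructions are elementary, and we prove all their properties from scratch.

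These results fall short of the central goal of this line of work, a $2^{k^{\Oh(1)}}\cdot n^{\Oh(1)}$-time algorithm for general undirected graphs. We make no progress on that goal. Nor do we decide whether \emph{undirected} minor-free graphs admit a polynomial kernel for $k+\tw$.

\paragraph{1.6. Organization.}
Section~\ref{sec:outline} gives an outline, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:construction} contains the construction, and Section~\ref{sec:consequences} derives the theorems from it. Section~\ref{sec:conclusion} lists open questions.

\section{Outline}\label{sec:outline}

Our digraph is a long, thin cylinder, and every solution path must cross it from one end to the other. A path runs either \emph{forward} (letter $\F$) or \emph{backward} (letter $\B$). Reading the directions around the cylinder gives a cyclic word, and planarity keeps this word the same along the whole cylinder.

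\paragraph{Writing an assignment.}
For each variable we have a group of forward paths and one backward path. The backward path starts and ends off the boundary, so it can choose where to run among the forward paths of its group. Its position is the value of the variable.

\paragraph{Testing an assignment.}
A \emph{gate} is a cross-section made of one-way arcs, whose directions spell a word $v$. The paths fit through the gate exactly when their word is a subsequence of $v$. A suitable $v$ forbids any one prescribed pattern, for example the pattern that falsifies a clause. A gate has no terminals, and adding gates does not increase the width. So a sequence of gates evaluates a CNF formula of any length, which already proves Theorem~\ref{thm:nokernel}.

\paragraph{Rotation as memory.}
For general formulas we must remember intermediate results without adding terminals. We cut the cylinder along a seam that paths can cross only through occasional \emph{doors}, one path per door. A gate reads the cyclic word starting at the seam, so it also sees how far the paths have rotated. The rotation changes by at most one at each door, and a gate can forbid a given rotation if a given variable has a given value. Hence the rotation walks through a maze whose obstacles depend on the assignment. A maze of height $2d+1$ evaluates any formula of depth $d$.

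\section{Preliminaries}\label{sec:prelim}

We write $[p]=\{1,\dots,p\}$. A \emph{two-way edge} is a pair of opposite arcs, and a \emph{two-way grid} is a grid all of whose edges are two-way. Rows are numbered from top to bottom. A set of disjoint ordered pairs of vertices is \emph{realizable} if there are vertex-disjoint directed paths joining each pair. Two digraphs containing a vertex set $X$ are \emph{$X$-linkage-equivalent} if the same sets of pairs from $X$ are realizable in both.

\paragraph{Words.}
All words are over $\{\F,\B\}$, and $\bar\F=\B$, $\bar\B=\F$. We write $u\sqsubseteq v$ if $u$ is a subsequence of $v$, not necessarily contiguous. For a word $c=c_1\cdots c_q$ and $\pi\in\mathbb Z$, the \emph{rotation} $c^{(\pi)}$ is $c_{\pi+1}\cdots c_{\pi+q}$, with indices taken modulo $q$.

\paragraph{Formulas.}
An \emph{$(n,N)$-formula} has variables $x_1,\dots,x_n$ with values in $[N]$. It is built from atoms $[x_i\ne a]$ by binary conjunctions and disjunctions. Its size is the number of occurrences of atoms, and a single atom has depth $0$. An assignment is a vector $\alpha\in[N]^n$.

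We use two known facts.
\begin{itemize}
\item A Boolean formula of size $m$ can be turned in polynomial time into an equivalent one of depth $\Oh(\log m)$, with binary $\wedge,\vee$ and with negations only at variables~\cite{Spira,Brent}.
\item Satisfiability of Boolean formulas, parameterized by the number of variables, has no polynomial compression unless coNP $\subseteq$ NP/poly~\cite{FS}.
\end{itemize}

\section{Evaluating a formula on a cylinder}\label{sec:construction}

This section proves the following statement.

\begin{proposition}\label{prop:main}
Given an $(n,N)$-formula $\varphi$ of depth at most $d$, one can construct, in time polynomial in $n$, $N$, $d$ and the size of $\varphi$, an instance of \dpdp{} together with an embedding such that:
\begin{enumerate}
\item the instance is solvable if and only if $\varphi$ is satisfiable;
\item it has $q=n(N+1)+2d+5$ terminal pairs and pathwidth $\Oh(q^2)$;
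\item its terminals are covered by $2n+2$ faces.
\end{enumerate}
\end{proposition}

\subsection{Chains of boxes and gates}

Fix $q\ge1$ and put $h=q(q+1)$. We start with routing inside a grid.

\begin{lemma}\label{lem:grid}
Let $a_1<\dots<a_r$ and $b_1<\dots<b_r$ be rows of a two-way grid with at least $r$ columns. There are $r$ disjoint paths, the $i$-th of which joins row $a_i$ of the first column to row $b_i$ of the last column.
\end{lemma}

\begin{proof}
Give each index $i$ with $a_i\ne b_i$ its own column. From left to right, serve first the indices with $b_i<a_i$ in increasing order, and then those with $b_i>a_i$ in decreasing order. Path $i$ follows row $a_i$ to its column, moves vertically to row $b_i$, and follows that row to the end.

When path $i$ moves up, each path $j<i$ is in row $\min(a_j,b_j)<b_i$, and each path $j>i$ is in row $a_j>a_i$. When path $i$ moves down, each path $j<i$ is in row $\min(a_j,b_j)<a_i$, and each path $j>i$ is in row $b_j>b_i$. So the paths keep their order and never meet.
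\end{proof}

A \emph{box} is a two-way grid with $h$ rows and $2q+1$ columns. A box may have a \emph{door}, which is an additional two-way edge between rows $1$ and $h$ of the middle column.

\begin{lemma}\label{lem:door}
Let $a_1<\dots<a_q$ be rows of the first column of a box with a door, and let $b_1<\dots<b_q$ be rows of its last column. For each $\delta\in\{-1,0,1\}$ there are disjoint paths joining $a_i$ to $b_{i-\delta}$ for all $i$, with indices modulo $q$.
\end{lemma}

\begin{proof}
For $\delta=0$ use Lemma~\ref{lem:grid}. For $\delta=1$, use the first $q$ columns to bring the paths to rows $1,\dots,q$. In the middle column, the path in row $1$ takes the door to row $h>q$, and the others go straight. The last $q$ columns connect rows $2,\dots,q,h$ to $b_1,\dots,b_q$. The case $\delta=-1$ is the mirror image.
\end{proof}

\begin{definition}
Let $m\ge1$, let $v_0,\dots,v_m$ be words of length at most $h$, and let $\Gamma_1,\dots,\Gamma_m$ be boxes placed from left to right. The \emph{chain} on these boxes has the following additional arcs. For each $t$ and each row $y\le |v_t|$, one arc in row $y$ joins the last column of $\Gamma_t$ and the first column of $\Gamma_{t+1}$. It points right if the $y$-th letter of $v_t$ is $\F$, and left otherwise. These arcs form the \emph{gate} $v_t$. For $t=0$ and $t=m$ the missing endpoints are new vertices, called the \emph{left} and \emph{right ports}.
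\end{definition}

We draw a chain on the cylinder $[0,\Lambda]\times(\mathbb R/h\mathbb Z)$. The vertex in column $x$ and row $y$ is the point $(x,y)$, the ports have $x\in\{0,\Lambda\}$, and arcs are unit segments. The line $y=1/2$ is the \emph{seam}. Only doors cross it.

A \emph{crossing system} is a family of $q$ vertex-disjoint directed paths in the chain, each with one end at a left port and the other at a right port. A path has \emph{type} $\F$ if it starts on the left, and type $\B$ otherwise. The \emph{word} of the system lists the types in the order of the left ports.

\begin{definition}
A \emph{schedule} for a word $c$ of length $q$ is a sequence of integers $\pi_0=0,\pi_1,\dots,\pi_m$ such that:
\begin{itemize}
\item $c^{(\pi_t)}\sqsubseteq v_t$ for all $t$;
\item $|\pi_t-\pi_{t-1}|\le1$ if $\Gamma_t$ has a door, and $\pi_t=\pi_{t-1}$ otherwise.
\end{itemize}
\end{definition}

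The next two propositions show that schedules describe crossing systems.

\begin{proposition}\label{prop:sound}
The word of every crossing system has a schedule.
\end{proposition}

\begin{proof}
Let $c$ be the word. Traverse every path from its left end to its right end, so that paths of type $\B$ are traversed against their arcs. Lift the paths to the strip $[0,\Lambda]\times\mathbb R$. The lifts are disjoint simple curves between the two sides of the strip. Each of them separates an upper part from a lower part, and they are linearly ordered.

Number the lifts from top to bottom as $\gamma_i$, $i\in\mathbb Z$, so that $\gamma_1,\dots,\gamma_q$ start in rows $1,\dots,h$. Then $\gamma_{i+q}$ is $\gamma_i$ shifted down by $h$, and $\gamma_i$ has type $c_i$, with the index taken modulo $q$. For a point $p$ on none of the curves, let $\pi(p)$ be the largest $i$ such that $p$ lies below $\gamma_i$.

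Let $p_t$ be the point of the line $y=1/2$ directly above the midpoints of the arcs of gate $v_t$, and put $\pi_t=\pi(p_t)$. No curve meets this line to the left of $p_0$, so $\pi_0=0$. Between $p_{t-1}$ and $p_t$, the line can meet a curve only in the door of $\Gamma_t$. At most one arc of that door is used. This gives the second condition of a schedule.

For the first condition, walk straight down from $p_t$ to $p_t+(0,h)$. The value of $\pi$ goes from $\pi_t$ to $\pi_t+q$, and we meet the graph only in the arcs of gate $v_t$, once each and in order. For $\pi_t<i\le\pi_t+q$, consider our first crossing with $\gamma_i$. These crossings occur in increasing order of $i$.

At such a crossing we move downward from the upper side of $\gamma_i$ to its lower side. Hence $\gamma_i$ passes there from left to right. The arc there therefore points right if $c_i=\F$, and left if $c_i=\B$. These $q$ arcs show that $c^{(\pi_t)}\sqsubseteq v_t$.
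\end{proof}

\begin{proposition}\label{prop:complete}
Suppose that $c$ has a schedule with $\pi_m=0$. Choose any occurrences of $c$ as a subsequence of $v_0$ and of $v_m$. Then there is a crossing system whose $i$-th path has type $c_i$ and joins the $i$-th chosen left port to the $i$-th chosen right port.
\end{proposition}

\begin{proof}
For $0<t<m$, choose an occurrence of $c^{(\pi_t)}$ in $v_t$. At every gate $v_t$, give the $s$-th chosen arc the label $\pi_t+s$ modulo $q$. An arc with label $i$ has direction $c_i$.

In $\Gamma_t$, join the arcs with equal labels by disjoint paths. This is possible by Lemma~\ref{lem:grid} if $\pi_t=\pi_{t-1}$, and by Lemma~\ref{lem:door} with $\delta=\pi_t-\pi_{t-1}$ otherwise. Since boxes are two-way, the pieces with label $i$ form a directed path of type $c_i$.
\end{proof}

\subsection{Gates that forbid a pattern}

For a word $z=z_1\cdots z_L$ with $1\le L\le q$, define
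\[
\av(z)=\bar z_1^{\,q}\,z_1\,\bar z_2^{\,q}\,z_2\cdots\bar z_{L-1}^{\,q}\,z_{L-1}\,\bar z_L^{\,q}.
\]
This word has length less than $h$, so it can serve as a gate. The following is a bounded version of the standard description of the words that avoid a subsequence.

\begin{lemma}\label{lem:avoid}
If $|c|\le q$, then $c\sqsubseteq\av(z)$ if and only if $z\not\sqsubseteq c$.
\end{lemma}

\begin{proof}
Match $z$ greedily in $\av(z)$. For $j<L$ the letter $z_j$ is matched to the displayed $z_j$, and after that no letter $z_L$ remains. So $z\not\sqsubseteq\av(z)$, which proves one direction.

Conversely, suppose that greedy matching of $z$ in $c$ fails at the letter $z_j$. Then
\[
c=\bar z_1^{\,e_1}z_1\cdots z_{j-1}\bar z_j^{\,e_j}
\]
with all exponents at most $q$. Hence $c\sqsubseteq\av(z)$.
\end{proof}

From now on we put $g=2d+1$ and $H=g+1$, and we let $q=n(N+1)+H+3$, as in Proposition~\ref{prop:main}. For $\alpha\in[N]^n$ and $0\le j\le H$, define the word of length $q$
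\[
w_j(\alpha)=\F^{j}\;\B\;\prod_{i=1}^n\bigl(\F^{\alpha_i}\,\B\,\F^{N-\alpha_i}\bigr)\;\F\;\B\;\F^{H-j}.
\]
These words are rotations of one another:
\begin{equation}\label{eq:rot}
w_j(\alpha)=w_1(\alpha)^{(1-j)}\qquad\text{for }0\le j\le H.
\end{equation}

We use two kinds of patterns. Let
\[
z(j)=\F^j\,\B\,\F^{nN+1}\,\B\,\F^{H-j}.
\]
For $i\in[n]$ and $a\in[N]$, let $z(j,i,a)$ be $z(j)$ with one more $\B$, inserted after letter number $(i-1)N+a$ of the middle run $\F^{nN+1}$. All these patterns have length at most $q$.

\begin{lemma}\label{lem:pattern}
Let $0\le j,j'\le H$. Then:
\begin{enumerate}
\item $z(j)\sqsubseteq w_{j'}(\alpha)$ if and only if $j=j'$;
\item $z(j,i,a)\sqsubseteq w_{j'}(\alpha)$ if and only if $j=j'$ and $\alpha_i=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the words involved contain exactly $H+nN+1$ letters $\F$, so these letters must be matched one to one. Say that a letter $\B$ lies in \emph{gap} $e$ if exactly $e$ letters $\F$ precede it. No gap of any of the words holds two letters $\B$. So a pattern occurs in $w_{j'}(\alpha)$ exactly when each of its occupied gaps is occupied in $w_{j'}(\alpha)$.

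The occupied gaps of $w_{j'}(\alpha)$ are $j'$, $j'+nN+1$, and $j'+(i'-1)N+\alpha_{i'}$ for $i'\in[n]$. They all lie between $j'$ and $j'+nN+1$. Both patterns occupy gaps $j$ and $j+nN+1$, and these are occupied in $w_{j'}(\alpha)$ if and only if $j=j'$. In that case, gap $j+(i-1)N+a$ is occupied if and only if $\alpha_i=a$.
\end{proof}

\subsection{From a formula to a maze}

A \emph{maze} is a rectangular array of cells. Each cell is \emph{open}, \emph{closed}, or labelled with an atom. Under an assignment, a cell is \emph{free} if it is open or its atom is true. A \emph{walk} chooses one free cell in each column, so that the rows chosen in consecutive columns differ by at most one. It may start and end in any row.

\begin{lemma}\label{lem:maze}
For a formula $\varphi$ of size $m$ and depth at most $d$, one can construct a maze with $2d+1$ rows and $\Oh(m(d+1))$ columns that has a walk under $\alpha$ if and only if $\alpha$ satisfies $\varphi$.
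\end{lemma}

\begin{proof}
For an atom, take one column whose first cell is labelled with the atom and whose other cells are closed. Otherwise $\varphi$ has two immediate subformulas. By induction on $d$, let $M_1,M_2$ be their mazes with $r=2d-1$ rows.

For a conjunction, place $M_1$, then $r$ open columns, then $M_2$, and add two closed rows. The open columns let a walk move between any two rows, so this maze is correct.

For a disjunction, use $r+2$ rows and three consecutive parts.
\begin{enumerate}
\item Rows $1,\dots,r$ contain $M_1$ followed by $r$ open columns. Row $r+1$ is closed and row $r+2$ is open.
\item In a single column, only rows $1$ and $r+2$ are open.
\item Rows $3,\dots,r+2$ contain $r$ open columns followed by $M_2$. Row $2$ is closed and row $1$ is open.
\end{enumerate}
A walk cannot cross a closed row. If it uses row $1$ in the second part, then it lies in rows $1,\dots,r$ throughout the first part, and so it traverses $M_1$. If it uses row $r+2$, then it lies in rows $3,\dots,r+2$ throughout the third part, and so it traverses $M_2$. Conversely, a walk through $M_1$ can be continued along row $1$, and a walk through $M_2$ can be preceded by a walk along row $r+2$.

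Each connective adds $\Oh(d)$ columns, which gives the bound.
\end{proof}

\subsection{The reduction}

\paragraph{The chain.}
Take the maze of $\varphi$ from Lemma~\ref{lem:maze}, which has $g$ rows, and add $g$ open columns at each end. If this maze has a walk, then it has one that starts and ends in row $1$. Number its columns $1,\dots,T$.

For each column $\tau$ we create a \emph{group} of gates, consisting of:
\begin{itemize}
\item $\av(z(0))$ and $\av(z(H))$;
\item $\av(z(j))$ for each closed cell of the column, where $j$ is its row;
\item $\av(z(j,i,a))$ for each cell of the column labelled $[x_i\ne a]$, where $j$ is its row.
\end{itemize}
Lemmas~\ref{lem:avoid} and~\ref{lem:pattern} give the following property.
\begin{itemize}
\item[$(\ast)$] For $0\le j\le H$, the word $w_j(\alpha)$ is a subsequence of every gate of group $\tau$ if and only if $1\le j\le g$ and the cell in row $j$ of column $\tau$ is free under $\alpha$.
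\end{itemize}

The chain consists of an end gate, the groups $1,\dots,T$ in order, and another end gate. Both end gates have the word
\[
\F\,\B\,\underbrace{(\F\B)^N\cdots(\F\B)^N}_{n\text{ blocks}}\,\F\,\B\,\F^{H-1},
\]
whose length is at most $2q\le h$. A box has a door exactly when it lies between two different groups.

\paragraph{The pockets.}
For each $i\in[n]$ we add a \emph{left pocket}, which is a two-way grid with $2N+1$ rows and $2N+3$ columns. Rows $1,\dots,2N$ of its last column are identified, in order, with the $2N$ left ports of the $i$-th block. Its \emph{side terminals} are the vertices in rows $1,\dots,N$ of its first column. Its \emph{center} is the vertex in row $N+1$ and column $N+2$. The $i$-th \emph{right pocket} is the mirror image, attached to the right ports of the $i$-th block.

There are $q$ terminal pairs in total:
\begin{itemize}
\item each side terminal of a left pocket is a source, paired with its mirror image;
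\item the center of each right pocket is a source, paired with the center of the corresponding left pocket;
\item each of the $H+3$ left ports outside the pockets is paired with the right port in the same row, in the direction given by the letter of that row.
\end{itemize}

\begin{lemma}\label{lem:forward}
If $\varphi$ is satisfiable, then the instance is solvable.
\end{lemma}

\begin{proof}
Let $\alpha$ satisfy $\varphi$. We first route inside the $i$-th left pocket, writing $a=\alpha_i$. By Lemma~\ref{lem:grid}, the first $N+1$ columns can bring the paths from the side terminals to rows $1,\dots,a$ and $N+2,\dots,2N+1-a$. These paths go straight through the middle column, where one more path begins at the center.

Again by Lemma~\ref{lem:grid}, the last $N+1$ columns bring these $N+1$ paths, in order, to rows
\[
1,3,\dots,2a-1,\ 2a,\ 2a+1,2a+3,\dots,2N-1.
\]
The path from the center reaches row $2a$, which is a $\B$-port, and the others reach the $N$ ports of type $\F$. We route the right pockets symmetrically. Together with the ports outside the pockets, this selects an occurrence of $c=w_1(\alpha)$ in each end gate.

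Let $j_1,\dots,j_T$ be the rows of a walk under $\alpha$ with $j_1=j_T=1$. Assign $\pi=1-j_\tau$ to every gate of group $\tau$, and $\pi=0$ to the end gates. By~\eqref{eq:rot} and $(\ast)$, this is a schedule for $c$. Proposition~\ref{prop:complete} joins the selected ports in order and with the right directions. Adding the paths in the two-way pockets gives a solution.
\end{proof}

\begin{lemma}\label{lem:backward}
If the instance is solvable, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Fix a solution and consider the $i$-th left pocket. Exactly $N$ arcs leave it, and $N$ solution paths start in it and end elsewhere. So each of these paths leaves exactly once and never returns, and no other path leaves. The only other path that can visit the pocket is therefore the one ending at its center. That path enters exactly once, say through the $\alpha_i$-th $\B$-port of the block. The same argument, with all arcs reversed, applies to the right pockets.

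Hence the parts of the solution paths inside the chain form a crossing system, and its word is $c=w_1(\alpha)$. By Proposition~\ref{prop:sound}, the word $c$ has a schedule. The schedule is constant on each group; write its value on group $\tau$ as $1-j_\tau$. Then $j_1=1$ and $|j_\tau-j_{\tau-1}|\le1$.

We show by induction on $\tau$ that $1\le j_\tau\le g$ and that the cell in row $j_\tau$ of column $\tau$ is free. We have $0\le j_\tau\le H$, either because $\tau=1$ or by the induction hypothesis. By~\eqref{eq:rot}, the word $w_{j_\tau}(\alpha)$ is a subsequence of every gate of group $\tau$, so $(\ast)$ gives the claim.

Thus the maze has a walk under $\alpha$, and $\alpha$ satisfies $\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The construction takes polynomial time, and Lemmas~\ref{lem:forward} and~\ref{lem:backward} give the first item.

For a path decomposition, take the pairs of consecutive columns of the chain as bags. Add all left pockets to the first bag and all right pockets to the last. The width is $\Oh(h+nN^2)=\Oh(q^2)$.

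For the embedding, draw the cylinder as an annulus. Place the left pockets side by side in the inner disc and the right pockets side by side in the outer region. Apart from the $2n$ centers, all left terminals lie on one face and all right terminals lie on one face. So $2n+2$ faces cover the terminals.
\end{proof}

\section{Proofs of the theorems}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let the formula have $n$ variables and size $m$. If $m>2^n$, we test all assignments in polynomial time and output a trivial instance. Otherwise we balance the formula to depth $\Oh(\log m)=\Oh(n)$, with negations only at variables. Encode the truth values as $1$ and $2$. Every literal is then an atom, so we have an $(n,2)$-formula. Proposition~\ref{prop:main} gives $k=\Oh(n)$ and $\pw=\Oh(n^2)$.

The problems defining MK[$t$] are special cases of formula satisfiability parameterized by the number of variables, and WK[$t$] $\subseteq$ MK[$t+1$]~\cite{HKSWW}. This gives the hardness statement.
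\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nokernel}]
Composing Theorem~\ref{thm:formula} with a polynomial compression would compress formula satisfiability to size $n^{\Oh(1)}$. By~\cite{FS}, this implies coNP $\subseteq$ NP/poly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
If $\mathcal G$ has unbounded treewidth, then it contains every planar graph~\cite{GM5}, and Theorem~\ref{thm:nokernel} applies.

If $\mathcal G$ has bounded treewidth, the standard dynamic program~\cite{Scheffler} solves the problem in polynomial time for unbounded $k$. In a solvable instance, a bag separates only boundedly many terminal pairs, so there are boundedly many states per bag. For digraphs, a state additionally records the direction of each partial path. A problem solvable in polynomial time has a kernel of constant size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
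The problem defining W[SAT] is the following~\cite{DF}: given a Boolean formula $\psi$ on $y_1,\dots,y_N$ and a parameter $n$, decide whether $\psi$ has a satisfying assignment with exactly $n$ true variables. We may assume that $1\le n\le N$, that $N\ge2$, and that negations occur only at variables.

Let $x_1,\dots,x_n$ name the true variables. Make the replacements
\[
\neg y_a\ \mapsto\ \bigwedge_{i}[x_i\ne a],
\qquad
y_a\ \mapsto\ \bigvee_{i}\bigwedge_{b\ne a}[x_i\ne b].
\]
Then conjoin the formulas $[x_i\ne a]\vee[x_{i'}\ne a]$ for all $i<i'$ and all $a$, which force distinct values. The result is an $(n,N)$-formula of polynomial size that is satisfiable if and only if $(\psi,n)$ is a yes-instance. Proposition~\ref{prop:main} turns it into an instance whose terminals are covered by $2n+2$ faces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mimic}]
For $Z\subseteq\{\F,\B\}^q$, let $D_Z$ be the chain without doors that has end gates $(\F\B)^q$ and one inner gate $\av(z)$ for each $z\in Z$. Let $X$ be the set of its $4q$ ports. No arc crosses the seam, so $D_Z$ can be drawn in a rectangle with $X$ on the outer face. Its pathwidth is $\Oh(q^2)$.

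For $c\in\{\F,\B\}^q$, define a set $\mathcal T_c$ of $q$ pairs. If $c_i=\F$, pair the ports in row $2i-1$ from left to right. If $c_i=\B$, pair the ports in row $2i$ from right to left.

By Propositions~\ref{prop:sound} and~\ref{prop:complete}, $\mathcal T_c$ is realizable in $D_Z$ if and only if $c\sqsubseteq\av(z)$ for every $z\in Z$. Since $|c|=|z|$, Lemma~\ref{lem:avoid} shows that this holds exactly when $c\notin Z$. So the $2^{2^q}$ digraphs $D_Z$ are pairwise inequivalent.

Up to isolated vertices and renaming vertices outside $X$, there are only $2^{\Oh(s\log(s+q))}$ digraphs containing $X$ with at most $s$ arcs. Hence, for some $Z$, every digraph equivalent to $D_Z$ has $\Omega(2^q/q)$ arcs.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In a planar digraph, a region without terminals can test the directions of the paths crossing it against an arbitrary formula while staying narrow. In an undirected planar graph the corresponding conditions only count paths, which is what makes the kernel of~\cite{WZ} possible. We close with some open questions.

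\begin{itemize}
\item Does undirected \textsc{Disjoint Paths} have a polynomial kernel for $k+\tw$ on every proper minor-closed class? We see no way to imitate a gate with boundedly many apices and vortices.
\item Does \dpdp{} have a polynomial kernel for $k+\tw$ on acyclic digraphs? Our gates force forward and backward paths to compete for the same boxes again and again, and this creates directed cycles.
\item Does Theorem~\ref{thm:formula} hold with circuits in place of formulas, at least for the parameter $k$? Similarly, is the problem in Theorem~\ref{thm:faces} complete for W[SAT] or for a larger class?
\item Can \textsc{Disjoint Paths} be solved in time $2^{k^{\Oh(1)}}\cdot n^{\Oh(1)}$ on general undirected graphs?
\end{itemize}

\end{document}
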